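\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Acute Triangles and Tur\'an's Tetrahedron Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1979 Conway, Croft, Erd\H{o}s and Guy considered the following question: how many of the triangles spanned by $n$ points in the plane can be acute? Their lower bound has density $5/9$, and Tur\'an's tetrahedron conjecture predicts that it is optimal.

We confirm this prediction, exactly and for every $n$, for all point sets that avoid one configuration of six points. For arbitrary point sets we do not reach $5/9$. We prove, without a computer, that the density of acute triangles is at most $0.55776$. This is slightly below the best known upper bound for the Tur\'an density of the tetrahedron.

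Both results rest on a sharp inequality valid for every planar set: $n$ points determine at most $3\binom{n-k}{3}$ acute angles that have at least $k$ of the points in their interior.
\end{abstract}

\section{Introduction}

The triangles of a prescribed kind in a planar point set form a $3$-uniform hypergraph, or $3$-graph, and geometry keeps certain subgraphs out of it. Balogh, Clemen and Dumitrescu~\cite{BCD} used this to count almost congruent triangles with the help of known Tur\'an-type theorems. For acute triangles the same translation leads to an unsolved problem. Any four points span a triangle that is not acute, so the $3$-graph of acute triangles contains no tetrahedron $K_4^3$. Tur\'an~\cite{Turan} conjectured in 1941 that a $K_4^3$-free $3$-graph on $n$ vertices has at most
\begin{align*}
t(n):=\binom n3-\left\lfloor \frac n3\right\rfloor\binom{n-\lfloor n/3\rfloor-1}{2}=\left(\frac59+o(1)\right)\binom n3
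\end{align*}
edges.

Denote by $a(P)$ the number of acute triangles in a finite set $P\subseteq\mathbb R^2$, and by $a(n)$ its maximum over sets of size $n$. All our point sets have no three points on a line; this does not affect $a(n)$. Conway, Croft, Erd\H{o}s and Guy~\cite{CCEG} showed that the limit of $a(n)/\binom n3$ lies between $5/9$ and $2/3$.

Call $p\in P$ a \emph{hub} if the rays from $p$ to some five other points of $P$ divide the plane into five angles of at most $90^\circ$ each. Our first theorem gives the exact answer in the absence of this configuration.

\begin{theo}\label{exact}
Let $P$ be a set of $n\geq 3$ points in the plane with no hub. Then $a(P)\leq t(n)$. For every $n$ there is such a set with $a(P)=t(n)$.
\end{theo}

For example, the theorem applies whenever each point of $P$ is the apex of a closed quadrant, in any orientation, that contains no other point of $P$. For unrestricted sets we prove the following.

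\begin{theo}\label{general}
Let $P$ be a set of $n$ points in the plane.
\begin{itemize}
\item[(a)] We have $a(P)\leq (0.55776+o(1))\binom n3$.
\item[(b)] If $P$ has $h$ hubs, then $a(P)\leq \frac59\binom n3+\frac{1}{90}hn^2+O(n^2)$.
\end{itemize}
\end{theo}

Whether $a(n)/\binom n3$ tends to $5/9=0.55555\ldots$ remains open.

A convex polygon has at most three acute angles. This is the case $k=n-3$ of the next theorem, which is our main tool. An \emph{angle of $P$} is a convex angle $qpr$ with distinct $p,q,r\in P$, regarded as an unbounded region with apex $p$.

\begin{theo}\label{angles}
Let $P$ be a set of $n$ points in the plane and let $0\leq k\leq n$. At most $3\binom{n-k}{3}$ acute angles of $P$ have at least $k$ points of $P$ in their interior. This is best possible whenever $n$ is divisible by $3$ and $k\geq n/3-1$.
\end{theo}

The remainder of this section reviews earlier work, gives the extremal construction, and shows how Theorem~\ref{angles} produces Tur\'an's number in the simplest case. Section~\ref{disks} proves Theorem~\ref{angles} and reduces the other theorems to a question about the rays from one point. Section~\ref{lagrange} treats a weighted form of that question. Section~\ref{final} completes the proofs of Theorems~\ref{exact} and~\ref{general}.

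\subsection{Related work}

The study of the distribution of angles in~\cite{CCEG} motivated the work of B\'ar\'any and F\"uredi~\cite{BF} on almost similar triangles, which was continued by Balogh, Clemen and Lidick\'y~\cite{BCL}. The acute triangle problem was recently posed again, in probabilistic form, by Drivas and Retakh~\cite{DR}.

To our knowledge, all previous improvements of the bound $2/3$ come from bounds on the Tur\'an density $\pi(K_4^3)$. Chung and Lu~\cite{CL} proved $\pi(K_4^3)\leq 0.5936$. Flag algebra computations lowered this to $0.561666$ (Razborov~\cite{Raz}) and $0.5615$ (Baber~\cite{Baber}), and very recently to $0.557789$ (Jeong, Park, Im, Lee and Yang~\cite{JPILY}). Theorem~\ref{general}(a) improves on the last number only slightly. Its proof uses Euclidean geometry throughout and gives no bound on $\pi(K_4^3)$.

The closest analogue of Theorem~\ref{exact} is due to Razborov~\cite{Raz}. He obtained the density $5/9$ for $K_4^3$-free $3$-graphs in which no four vertices span exactly one edge, and Pikhurko~\cite{Pik} made this exact for large $n$. That hypothesis can fail already for a convex quadrilateral.

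Several ideas used below are borrowed. Counting subsets by their smallest enclosing disk, as in Lemma~\ref{count}, follows Clarkson~\cite{Clarkson} and G\"artner and Welzl~\cite{GW}. Tracking a count while the points move is a standard technique for $k$-sets~\cite{AAHSW}. The numbers $k\binom{n-k-1}{2}$ also appear in Kalai's algebraic approach to Tur\'an's conjecture~\cite{Kalai,KN}.

\subsection{Construction}\label{construction}

Three small arcs can realize Tur\'an's $3$-graph, see~\cite{CCEG,DR}. We give coordinates, since we need the exact count.

Fix $n$ and let $\varepsilon>0$ be sufficiently small. Put $v_1=(1,0)$, $v_2=(0,0)$ and $v_3=(\varepsilon^3,1)$, with indices modulo $3$. Split $n$ points as evenly as possible into classes $V_1,V_2,V_3$. Place $V_i$ on the circle through $v_i$ with center $v_{i+1}$, equally spaced and starting at $v_i$. The spacings are $\varepsilon^6,\varepsilon^4,\varepsilon^5$ for $i=1,2,3$, respectively.

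The largest angle of $v_1v_2v_3$ is $90^\circ-\Theta(\varepsilon^3)$, and each class has diameter $O(\varepsilon^4)$. Hence every triangle that meets all three classes is acute. For the same reason, the tangent at $x\in V_i$ to the circle carrying $V_i$ has all other points on one side. So the set is in convex position and has no hub.

Now let $x,x'\in V_i$ and $y\in V_{i+1}$, and let $e$ be a unit vector along $xx'$. The angle of $xx'y$ at $y$ is small. The other two angles are acute if $|\langle y-v_{i+1},e\rangle|<|xx'|/2$. For $i=2,3$ this holds because $|y-v_{i+1}|=O(\varepsilon|xx'|)$. For $i=1$ we have $y-v_2=(O(\varepsilon^4),O(\varepsilon^7))$, and the first coordinate of $e$ is $O(\varepsilon^6)$. The inner product is then $O(\varepsilon^7)$, which is again small enough. Thus there are at least
\begin{align*}
|V_1||V_2||V_3|+\sum_{i=1}^3\binom{|V_i|}{2}|V_{i+1}|=t(n)
\end{align*}
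acute triangles.

The same set shows that Theorem~\ref{angles} is sharp. Let $n=3m$ and $k\geq m-1$. In angular order, a point $x\in V_i$ sees $j$ points of $V_i$, then $V_{i+1}$, then $V_{i+2}$, and then the rest of $V_i$. Here $j$ takes each of the values $0,\ldots,m-1$ once. The first $m+j$ rays lie in an acute angle, and so do the last $3m-1-j$. These two blocks share only $m$ rays, so no angle with at least $k$ interior points belongs to both. The number of acute angles with at least $k$ interior points is therefore at least $3\sum_{l=k}^{3m-1}\binom{l-k}{2}=3\binom{n-k}{3}$.

\subsection{A warm-up: Points in convex position}

Assume Theorem~\ref{angles}, and let $P$ be in convex position. The $n-1$ rays from a point $p\in P$ lie in a half-plane, so exactly $\binom{n-k-1}{2}$ angles at $p$ have at least $k$ interior points. Hence the number of angles of $P$ that are not acute is at least
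\begin{align}\label{arith}
n\binom{n-k-1}{2}-3\binom{n-k}{3}=k\binom{n-k-1}{2}.
\end{align}
A triangle has at most one such angle. Taking $k=\lfloor n/3\rfloor$ gives $a(P)\leq t(n)$.

\section{Enclosing Disks}\label{disks}

A sufficiently small perturbation keeps acute angles acute, preserves their interior points, and creates no hubs. So from now on we assume that $P$ spans no right angle and has no four points on a circle. Write $\bar a(P)=\binom n3-a(P)$ for the number of obtuse triangles, and $x_+=\max\{x,0\}$.

For a triangle $T$ of $P$, let $c(T)$ be the number of points of $P$ strictly inside its circumcircle. For a pair $qr$, let $c(qr)$ be the number of points strictly inside the circle with diameter $qr$. Denote by $\mathcal A_k$ the set of acute triangles $T$ with $c(T)\geq k$.

\subsection{Counting smallest enclosing disks}

\begin{lemma}\label{count}
For $0\leq k\leq n$,
\begin{align*}
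|\mathcal A_k|+\sum_{\{q,r\}\subseteq P}(c(qr)-k)_+=\binom{n-k}{3}.
\end{align*}
\end{lemma}
\begin{proof}
Let $S\subseteq P$ have at least three points. Its smallest enclosing disk either has two points of $S$ as the ends of a diameter, or is the circumdisk of an acute triangle of $S$. Conversely, a disk of one of these two kinds that contains $S$ is the smallest one. By general position, the pair or triangle is unique. Summing $x^{|S|}$ over all $S$ gives
\begin{align*}
\sum_{T\text{ acute}}x^3(1+x)^{c(T)}+\sum_{\{q,r\}}x^2\left((1+x)^{c(qr)}-1\right)=x^3\sum_{i=0}^{n-3}\binom{n-1-i}{2}(1+x)^i.
\end{align*}
On the right we have ordered $P$ and grouped the sets by their third element. Divide by $x^3$ and put $y=1+x$:
\begin{align*}
\sum_{T\text{ acute}}y^{c(T)}+\sum_{\{q,r\}}\ \sum_{0\leq i<c(qr)}y^i=\sum_{i=0}^{n-3}\binom{n-1-i}{2}y^i.
\end{align*}
Adding the coefficients of $y^i$ for $i\geq k$ proves the lemma.
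\end{proof}

\subsection{Moving points along rays}

Let $b_k(p)$ be the number of acute angles with apex $p$ and at least $k$ interior points.

\begin{lemma}\label{motion}
For every $p\in P$,
\begin{align*}
b_k(p)\leq |\{T\in\mathcal A_k:p\in T\}|+\sum_{q\neq p}(c(pq)-k)_+.
\end{align*}
\end{lemma}
\begin{proof}
Take $p$ as the origin, and write each other point as $q=\rho_qe_q$ with $\rho_q>0$ and $|e_q|=1$. For $\tau\geq0$, move $q$ to $(\rho_q+\tau)e_q$. This leaves $b_k(p)$ unchanged. Let $F(\tau)$ be the right-hand side of the lemma for the moved set.

As $\tau\to\infty$, the moved points, scaled by $1/\tau$, tend to the points $e_q$ of the unit circle. So for large $\tau$ every $c(pq)$ is zero, and a triangle $pqr$ is acute iff its angle at $p$ is acute. Moreover, the points inside its circumcircle are exactly those inside that angle. Thus $F(\tau)=b_k(p)$ for large $\tau$. We show that $F$ does not decrease as $\tau$ decreases to $0$. It can change only at events of two types.

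An event of the first type occurs when a point $q$ crosses the circle with diameter $pr$. The point $q$ is inside this circle iff
\begin{align}\label{first}
\rho_q+\tau<(\rho_r+\tau)\cos\angle qpr.
\end{align}
This requires $\angle qpr$ to be acute. The condition is linear in $\tau$ and false for large $\tau$.

An event of the second type occurs when $p$ and three other points $q,x,r$ lie on a circle. These three points then lie in an open half-plane bounded by the tangent at $p$. Let $x$ be the middle one, and put $\alpha=\angle qpx$ and $\beta=\angle xpr$. Then $e_x\sin(\alpha+\beta)=e_q\sin\beta+e_r\sin\alpha$. The interior of a circle through the origin has the form $\{\rho e:0<\rho<\langle v,e\rangle\}$ for some vector $v$. Consequently the inequality
\begin{align}\label{second}
(\rho_x+\tau)\sin(\alpha+\beta)<(\rho_q+\tau)\sin\beta+(\rho_r+\tau)\sin\alpha
\end{align}
is equivalent to each of three statements: $x$ is inside the circle $pqr$; $q$ is outside the circle $pxr$; and $r$ is outside the circle $pqx$. The condition is linear in $\tau$, and it is true for large $\tau$ because $\sin(\alpha+\beta)<\sin\alpha+\sin\beta$.

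The time of each event is a linear form in the numbers $\rho_q$. Different events give different forms, as the supports and signs of the coefficients show. After a small change of the $\rho_q$, which affects neither side of the lemma, no two events are simultaneous.

{\bf Case:} Inequality~\eqref{first} becomes true.\\
The triangle $pqr$ changes from acute to obtuse. At that moment its circumcircle has diameter $pr$. Suppose that $j$ points are inside it. The first term of $F$ loses $1$ if $j\geq k$, and is unchanged otherwise. At the same time $c(pr)$ rises from $j$ to $j+1$, so the second term gains the same amount.

{\bf Case:} Inequality~\eqref{second} becomes false.\\
Suppose that $j$ points are inside the common circle. Then $c(pqr)$ falls from $j+1$ to $j$, while $c(pqx)$ and $c(pxr)$ rise from $j$ to $j+1$. There is a loss only if $k=j+1$ and $pqr$ is acute. In that case the center of the circle is inside $pqr$, and hence inside the convex quadrilateral $pqxr$. It is not on the diagonal $px$, since no event of the first type occurs at this time. Therefore one of $pqx$ and $pxr$ is acute. That triangle enters $\mathcal A_k$ and compensates for the loss.
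\end{proof}

\begin{proof}[Proof of Theorem~\ref{angles}]
By Lemmas~\ref{motion} and~\ref{count},
\begin{align*}
\sum_{p\in P}b_k(p)\leq 3|\mathcal A_k|+2\sum_{\{q,r\}}(c(qr)-k)_+\leq3\binom{n-k}{3}.
\end{align*}
Sharpness was shown in Section~\ref{construction}.
\end{proof}

\subsection{The rays from one point}\label{rays}

Fix $p\in P$ and put $N=n-1$. List the directions from $p$ to the other points as an increasing sequence $(\theta_i)_{i\in\mathbb Z}$ with $\theta_{i+N}=\theta_i+360^\circ$. Let $f(i)$ be the largest index with $\theta_{f(i)}<\theta_i+90^\circ$, and put $Q_i=f(i)-i$. For $1\leq k\leq N$, define the \emph{defect} of $p$ by
\begin{align*}
\delta_k(p):=\binom{k+1}{2}-\sum_{i=1}^N(k-Q_i)_+.
\end{align*}

\begin{lemma}\label{defect}
For $1\leq k\leq n-1$,
\begin{align*}
\bar a(P)\geq k\binom{n-k-1}{2}-\sum_{p\in P}\delta_k(p).
\end{align*}
\end{lemma}
\begin{proof}
There are $\sum_{i=1}^NQ_i$ acute angles at $p$, and $b_k(p)=\sum_{i=1}^N(Q_i-k)_+$. Since $Q_i=k+(Q_i-k)_+-(k-Q_i)_+$, the number of obtuse angles at $p$ is
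\begin{align*}
\binom N2-kN+\binom{k+1}{2}-b_k(p)-\delta_k(p)=\binom{N-k}{2}-b_k(p)-\delta_k(p).
\end{align*}
Sum over $p$, and apply Theorem~\ref{angles} and~\eqref{arith}.
\end{proof}

Four acute angles add up to less than $360^\circ$, so the iterates of $f$ satisfy $f^4(i)<i+N$ for all $i$. If $p$ is not a hub, then even $f^5(i)<i+N$. Indeed, if $f^5(i)\geq i+N$, then the rays $i,f(i),\ldots,f^4(i)$ are distinct and divide the plane into five acute angles.

\section{A Weighted Problem and Lagrange Multipliers}\label{lagrange}

Let $w\in\{4,5\}$. A \emph{$w$-system} of period $N$ consists of weights $x_i\geq0$ for $i\in\mathbb Z$, with $x_{i+N}=x_i$ and $x_1+\cdots+x_N=1$, together with a nondecreasing map $f:\mathbb Z\to\mathbb Z$ such that, for all $i$,
\begin{align*}
f(i)\geq i,\qquad f(i+N)=f(i)+N,\qquad f^w(i)<i+N.
\end{align*}
Put $u_i=x_{i+1}+\cdots+x_{f(i)}$. For $s\geq 0$ let $d_i=(s-u_i)_+-(s-u_i-x_i)_+\geq0$, and define
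\begin{align*}
\Phi(s):=\frac12\sum_{i=1}^N\left((s-u_i)_+^2-(s-u_i-x_i)_+^2\right),\qquad
W(s):=\Phi'(s)=\sum_{i=1}^Nd_i,\qquad
\sigma(s):=\Phi(s)-\frac{s^2}{2}.
\end{align*}
Call two residues modulo $N$ \emph{far} if they have no representatives $i,l$, in either order, with $i\leq l\leq f(i)$. Let $\Sigma$ be the sum of $x_ix_l$ over all unordered far pairs. Since $f^2(i)<i+N$, each pair of distinct residues that is not far contributes exactly once to $\sum_ix_iu_i$. Hence
\begin{align}\label{one}
\sigma(1)=\frac12-\sum_{i=1}^Nx_i\left(u_i+\frac{x_i}{2}\right)=\Sigma\geq0.
\end{align}
Indices of weight zero can be deleted, by replacing $f(i)$ with the last surviving index not exceeding it. The result is a $w$-system with the same $\Phi$ and $\Sigma$.

With weights $1/N$, the map of Section~\ref{rays} gives the \emph{system of $p$}. It is a $4$-system, and it is a $5$-system if $p$ is not a hub. There are $N^2\Sigma$ obtuse angles at $p$, and for integers $1\leq k\leq N$,
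\begin{align}\label{discrete}
\sum_{i=1}^N(k-Q_i)_+=N^2\,\Phi(k/N)+\frac N2\,W(k/N).
\end{align}

\subsection{Averaging over a periodic orbit}

\begin{lemma}\label{growth}
In every $w$-system, $W(s)\geq\min\{1,\sqrt{2\Phi(s)}\}$.
\end{lemma}
\begin{proof}
Lay intervals of lengths $x_i$ consecutively on the real line. For $y$ in the $i$th interval, let $q(y)$ be the distance from $y$ to the right end of the $f(i)$th interval. Then $W(t)$ is the length of the set $E_t=\{y\in\mathbb R/\mathbb Z:q(y)<t\}$. Since $y+q(y)$ is nondecreasing, $E_s$ contains $E_t-[0,s-t]$ for $t\leq s$. If $E_t$ is nonempty, the latter set has length at least $\min\{1,W(t)+s-t\}$. So if $W(s)<1$, then $W(t)\leq(W(s)-s+t)_+$ for all $t\leq s$. Integrating over $[0,s]$ gives $\Phi(s)\leq W(s)^2/2$.
\end{proof}

As a function of $(s,x_1,\ldots,x_N)$, the expression $\Phi$ is continuously differentiable and homogeneous of degree two. Write $\nu_l=-\partial\Phi/\partial x_l$, extended periodically in $l$. Euler's identity reads
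\begin{align}\label{euler}
2\Phi=sW-\sum_{l=1}^Nx_l\nu_l.
\end{align}

The map induced by $f$ on $\mathbb Z/N\mathbb Z$ has a cycle, say of length $L$. List the integers whose residues lie on this cycle in increasing order as $(\ell_j)_{j\in\mathbb Z}$. Since $f$ is an increasing bijection of this set, there is an integer $r\geq0$ with
\begin{align*}
\ell_{j+L}=\ell_j+N,\qquad f(\ell_j)=\ell_{j+r},\qquad L\geq wr+1.
\end{align*}
We call $(\ell_j)$ an \emph{orbit of type $(L,r)$}. Every interval $[i,f(i)]$ contains at most $r+1$ of its elements: if $\ell_j$ is the first one with $\ell_j\geq i$, then $f(i)\leq\ell_{j+r}$.

\begin{lemma}\label{orbit}
Let $(\ell_j)$ be an orbit of type $(L,r)$, and let $\bar\nu$ be the average of $\nu_{\ell_1},\ldots,\nu_{\ell_L}$. Then
\begin{itemize}
\item[(a)] $L(sW-\bar\nu)\geq(Ls-r-1)W+Ls-r$,
\item[(b)] $\min_l\nu_l\leq rW/L$.
\end{itemize}
\end{lemma}
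\begin{proof}
Differentiation gives two expressions for $\nu_l$, in which $i$ ranges over the integers:
\begin{align*}
\nu_l=\sum_{i:\ i\leq l\leq f(i)}d_i-(s-u_l)_+=\sum_{i:\ i<l\leq f(i)}d_i-(s-u_l-x_l)_+.
\end{align*}
Sum the first expression over $l=\ell_1,\ldots,\ell_L$. The intervals $(\ell_j,\ell_{j+r}]$ with $1\leq j\leq L$ cover each residue $r$ times, so $\sum_ju_{\ell_j}=r$. Thus $L\bar\nu\leq(r+1)W-(Ls-r)$, which is (a).

For (b), let $g(l)=\min\{i:f(i)\geq l\}$. This map is nondecreasing, $g(l)\leq l$, and $g(l+N)=g(l)+N$. As above, there is an increasing sequence $(\ell'_j)$ with $\ell'_{j+L'}=\ell'_j+N$ and $g(\ell'_j)=\ell'_{j-r'}$, for some $L'\geq1$ and $r'\geq0$. If $\ell'_j\leq f(i)$, then $i\geq\ell'_{j-r'}$. So every interval $(i,f(i)]$ contains at most $r'$ terms of this sequence. Summing the second expression over $l=\ell'_1,\ldots,\ell'_{L'}$ gives $\min_l\nu_l\leq r'W/L'$.

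It remains to see that $r'/L'\leq r/L$. By monotonicity, $f^m(i)/m\to rN/L$ as $m\to\infty$, for every $i$. On the other hand, $f(g(l))\geq l$ implies $f^m(\ell'_0)\geq\ell'_{mr'}$, and $\ell'_{mr'}/m\to r'N/L'$.
\end{proof}

Define
\begin{align*}
\psi_w(s):=\frac{w+1}{2}\left(s-\frac1{w+1}\right)^2-\frac{s^2}{2}=\frac w2s^2-s+\frac1{2(w+1)}.
\end{align*}
This function is increasing for $s\geq1/w$.

\begin{lemma}\label{local}
If $\frac{3}{2w+1}\leq s_0\leq1$, then every $w$-system satisfies $\sigma(s_0)\geq\min\{0,\psi_w(s_0)\}$.
\end{lemma}
\begin{proof}
Fix $f$, and minimize $\sigma(s)$ over all weights and all $s\in[s_0,1]$. We may assume that the minimum is negative. Then $s<1$ by~\eqref{one}, and so $W-s=\sigma'(s)\geq0$. Delete the indices of weight zero. By Lagrange multipliers, all $\nu_l$ are now equal. Take an orbit of type $(L,r)$. Lemma~\ref{orbit} and~\eqref{euler} give
\begin{align}
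2L\Phi&\geq(Ls-r-1)W+Ls-r,\label{A}\\
2L\Phi&\geq(Ls-r)W.\label{B}
\end{align}

If $r=0$, then~\eqref{B} gives $2\Phi\geq sW\geq s^2$, a contradiction. If $Ls\geq r+1$, then~\eqref{A} and $W\geq s$ give
\begin{align*}
2L\Phi\geq Ls^2+(L-r-1)s-r\geq Ls^2+r\big((w-1)s-1\big)\geq Ls^2,
\end{align*}
again a contradiction. This excludes every $r\geq2$, because then $Ls\geq\frac{3(wr+1)}{2w+1}\geq r+1$.

Hence $r=1$, $L\geq w+1$ and $1<Ls<2$. Multiply~\eqref{A} by $Ls-1$ and~\eqref{B} by $2-Ls$, and add. The terms containing $W$ cancel, leaving $2\Phi\geq L(s-1/L)^2$. The right-hand side increases with $L$, so $\sigma(s)\geq\psi_w(s)\geq\psi_w(s_0)$.
\end{proof}

Lemmas~\ref{defect} and~\ref{local}, with $w=4$ and $k/n$ near the root $(5+\sqrt5)/20$ of $\psi_4$, already bound the density of acute triangles by $\frac58-\frac{3\sqrt5}{100}=0.55791\ldots$. They cannot give $5/9$ by themselves. A point that sees five equal narrow bundles of rays, $72^\circ$ apart, has defect about $n^2/90$ when $k=\lfloor n/3\rfloor$.

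\subsection{Systems with negative $\sigma$}

The next two lemmas are needed only for Theorem~\ref{general}(a). In this subsection $s=0.355$, so that $\psi_4(s)=-0.00295$. Write $\phi(u)=\frac12(s-u)_+^2$.

\begin{lemma}\label{pentagon}
Let $m_1,\ldots,m_5\geq0$ have sum $1$, with indices modulo $5$. Put $e_j=m_j-\frac15$ and $R^2=\sum_je_j^2$. If
\begin{align*}
G:=\sum_{j=1}^5\big(\phi(m_j)-\phi(m_j+m_{j+1})\big)-\frac{s^2}{2}
\end{align*}
is negative, then $G\geq\psi_4(s)+R^2/4$.
\end{lemma}
\begin{proof}
Call $\{j,j+1\}$ \emph{light} if $m_j+m_{j+1}<s$. For a light pair,
\begin{align*}
\phi(m_j)+\phi(m_{j+1})-\phi(m_j+m_{j+1})=\frac{s^2}{2}-m_jm_{j+1}.
\end{align*}
Not all five pairs are light, since $5s<2$. Suppose that there are two disjoint light pairs. We can choose the cyclic labeling so that $\{1,2\}$ and $\{3,4\}$ are light and at most one pair containing $5$ is light. Then $\phi(m_5)\geq\phi(m_4+m_5)+\phi(m_5+m_1)$. Using $m_1<s-m_2$ and $m_4<s-m_3$, we get
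\begin{align*}
G\geq\frac{s^2}{2}-m_1m_2-m_3m_4-\frac{(s-m_2-m_3)^2}{2}\geq\frac{(m_2-m_3)^2}{2}\geq0,
\end{align*}
a contradiction. So there are at most two light pairs, and they intersect.

Let $\eta_j=s-m_j$, and let $Y$ be the sum of $s-m_j-m_{j+1}$ over the light pairs. It suffices to prove that all $\eta_j$ are positive and that $Y^2\leq R^2/2$, because then
\begin{align*}
G\geq\frac12\sum_j\eta_j^2-\frac{Y^2}{2}-\frac{s^2}{2}=\psi_4(s)+\frac{R^2-Y^2}{2}\geq\psi_4(s)+\frac{R^2}{4}.
\end{align*}
Put $t=s-Y$ and $T=t+3s-1=t+0.065$.

{\bf Case:} No pair is light.\\
Here $Y=0$. If some $\eta_j\leq0$, then the other four have sum at least $5s-1=0.775$. This would give $G\geq0.775^2/8-s^2/2>0$.

{\bf Case:} Only $\{1,2\}$ is light.\\
Now $m_1+m_2=t$, $\eta_3+\eta_4+\eta_5=T$, and $G\geq\frac12\sum_{j=3}^5(\eta_j)_+^2-t^2/4$. If one of these $\eta_j$ were nonpositive, then $G\geq(T^2-t^2)/4>0$. Further, $G<0$ implies $T^2/6<t^2/4$. Hence $t>0.289$ and $Y<0.066$. Since $\sum_je_j=0$, the Cauchy--Schwarz inequality gives $(Y+0.045)^2=(e_1+e_2)^2\leq1.2R^2$. Thus $Y^2\leq1.2\,(66/111)^2R^2\leq R^2/2$.

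{\bf Case:} $\{1,2\}$ and $\{2,3\}$ are light.\\
Put $b=m_2$. Then $m_1+m_3=2s-2b-Y$, $\eta_4+\eta_5=T-b$, and
\begin{align*}
G=\frac32b^2-bt+\frac12(\eta_4)_+^2+\frac12(\eta_5)_+^2.
\end{align*}
In particular $t>b>0$. If $\eta_4$ or $\eta_5$ were nonpositive, then $G\geq\frac32b^2-bt+\frac12(t-b)^2=\frac12(t-2b)^2\geq0$. Further,
\begin{align*}
0>G\geq\frac32b^2-bt+\frac{(T-b)^2}{4}=\frac74b^2-b\left(t+\frac T2\right)+\frac{T^2}{4}\geq b\left(\frac{\sqrt7-1}{2}\,T-t\right).
\end{align*}
Hence $t>0.301$ and $Y<0.054$. This time $(Y+0.09)^2=(e_1+2e_2+e_3)^2\leq2.8R^2$. Thus $Y^2\leq2.8\,(54/144)^2R^2\leq R^2/2$.
\end{proof}

\begin{lemma}\label{stable}
Every $4$-system with $\sigma=\sigma(0.355)<0$ satisfies $\Sigma+4\sigma\geq\frac15+4\psi_4(s)=0.1882$.
\end{lemma}
\begin{proof}
Suppose that there is a counterexample, with $\sigma=\sigma_0<0$. Keep $f$ fixed, minimize $\Sigma+4\sigma$ over all weights with $\sigma\leq\sigma_0$, and delete the indices of weight zero. By Lemma~\ref{local} we have $\sigma\geq\psi_4(s)$. Hence $\Sigma<1/5$ and $2\Phi>1/9$, and Lemma~\ref{growth} gives $W\geq1/3$.

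Take an orbit $(\ell_j)$ of type $(L,r)$. If $r=0$, then $f$ has a fixed point in every interval $[i,i+N)$. The system is then a $5$-system, and Lemma~\ref{local} gives $\sigma\geq0$. So $r\geq1$.

Suppose that $(L,r)\neq(5,1)$. Then $Ls\geq r+1$. Let $\mathbf x$ be the weight vector, and let $\mathbf y$ give weight $1/L$ to each residue of the orbit. All weights are positive, so we may move $\mathbf x$ slightly in the direction $\mathbf x-\mathbf y$. By~\eqref{euler}, the derivative of $\Phi$ in this direction is $2\Phi-(sW-\bar\nu)$. It is negative, since Lemma~\ref{orbit}(a) gives
\begin{align*}
sW-\bar\nu\geq\frac{4Ls-4r-1}{3L}\geq\frac{4s-1}{3}=0.14>s^2>2\Phi.
\end{align*}
For each $i$, at most $r+1$ orbit elements lie in $[i,f(i)]$, and exactly $r$ satisfy $\ell_j<i\leq f(\ell_j)$. So $i$ is far from at least $L-2r-1\geq2L/5$ residues of the orbit. The derivative of $\Sigma$ in our direction is therefore at most $2\Sigma-2/5<0$. Both $\sigma$ and $\Sigma$ decrease, contradicting minimality.

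Thus $(L,r)=(5,1)$. Let $m_j$ be the total weight of the block $(\ell_{j-1},\ell_j]$. For $i$ in this block, $f(i)\leq\ell_{j+1}$. Replacing $f(i)$ by $\ell_{j+1}$ does not increase $\Phi$, and makes the terms of the block telescope to $\phi(m_{j+1})-\phi(m_j+m_{j+1})$. In the notation of Lemma~\ref{pentagon}, this shows that $G\leq\sigma<0$, and so $\sigma\geq\psi_4(s)+R^2/4$. Residues from nonconsecutive blocks are far, so
\begin{align*}
\Sigma\geq\sum_jm_jm_{j+2}=\frac15+\sum_je_je_{j+2}\geq\frac15-R^2.
\end{align*}
Hence $\Sigma+4\sigma\geq\frac15+4\psi_4(s)$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{exact} and~\ref{general}}\label{final}

\begin{proof}[Proof of Theorem~\ref{exact}]
The lower bound is in Section~\ref{construction}. Let $p$ be a point that is not a hub, and let $2/7\leq k/N\leq1$. Since $\psi_5(2/7)=1/588>0$, Lemma~\ref{local} gives $2\Phi(k/N)\geq(k/N)^2$ for the system of $p$. Lemma~\ref{growth} then gives $W(k/N)\geq k/N$. By~\eqref{discrete},
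\begin{align}\label{nohub}
\delta_k(p)\leq0.
\end{align}
Take $k=\lfloor n/3\rfloor$. Then $k/N\geq2/7$ unless $n=5$. If $n=5$, then some $Q_i$ is zero because $f^4(i)<i+4$, and~\eqref{nohub} holds with $k=1$. In all cases Lemma~\ref{defect} gives $a(P)\leq t(n)$.
\end{proof}

By Lemma~\ref{stable}, a point with $\sigma(0.355)<0$ is the apex of many obtuse angles. The next lemma shows that a large set of points also lies in many triangles that are obtuse at other vertices. For $p\in P$, let $\mu(p)$ be the number of obtuse triangles that have $p$ as one of their two acute vertices.

\begin{lemma}\label{subset}
Every $Z\subseteq P$ satisfies $\sum_{p\in Z}\mu(p)\geq\binom{|Z|}{2}(n-2|Z|-2)$.
\end{lemma}
\begin{proof}
Let $z=|Z|\geq2$. Among the triangles counted by $\mu(p)$, let $\mu_0(p)$ count those with no other vertex in $Z$, and let $\mu_1(p)$ count those with exactly one other vertex in $Z$.

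For a pair $p,q\in Z$, let $d=d(pq)$ be the number of $x\notin Z$ for which $pqx$ is acute. Each of the other $n-z-d$ points outside $Z$ gives a triangle counted by $\mu_1(p)$ or $\mu_1(q)$. Suppose that $pqx$ and $pqx'$ are acute, with $x,x'\notin Z$ on the same side of the line $pq$. Then the angles $xpx'$ and $xqx'$ are acute. Any four points span an obtuse triangle, so one of $pxx'$ and $qxx'$ is obtuse, necessarily at $x$ or $x'$. There are at least $(d^2-2d)/4$ such pairs $x,x'$, and so $\mu_0(p)+\mu_0(q)\geq(d^2-2d)/4$. Each point of $Z$ lies in fewer than $z$ pairs. Therefore
\begin{align*}
\sum_{p\in Z}\mu(p)\geq\sum_{\{p,q\}\subseteq Z}\left(n-z-d+\frac{d^2-2d}{4z}\right).
\end{align*}
Each summand is at least its value at $d=2z+1$, which is at least $n-2z-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(a): We show that, for large $n$, some point lies in more than $0.22112\,n^2$ obtuse triangles. Deleting such points one at a time gives $\bar a(P)\geq(0.44224-o(1))\binom n3$, as required.

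Suppose that there is no such point. Let $s=0.355$ and $k=\lceil sN\rceil$, and write $\sigma_p$ for $\sigma(s)$ in the system of $p$. By~\eqref{discrete}, $\delta_k(p)\leq-\sigma_pn^2+O(n)$. Put
\begin{align*}
Z=\{p\in P:\sigma_p<0\},\qquad \zeta=\frac{|Z|}{n},\qquad D=-\frac1n\sum_{p\in Z}\sigma_p.
\end{align*}
By Lemma~\ref{stable}, each $p\in Z$ is the apex of at least $(0.1882-4\sigma_p)N^2$ obtuse angles. Hence
\begin{align*}
\mu(p)\leq(0.03292+4\sigma_p)n^2+O(n)\qquad\text{for }p\in Z.
\end{align*}
By Lemma~\ref{subset}, the average of $\mu$ over any $\lfloor n/10\rfloor$ points is at least $0.04n^2-O(n)$. Thus $\zeta\leq0.1$. Lemma~\ref{local}, and Lemma~\ref{subset} applied to $Z$, give respectively
\begin{align*}
D\leq0.00295\,\zeta\qquad\text{and}\qquad 4D\leq0.03292\,\zeta-\frac{\zeta^2}{2}+\zeta^3+o(1).
\end{align*}
For $\zeta\leq0.0466$ we use the first bound. The cubic in the second is decreasing on $[0.0466,0.1]$, and its value at $0.0466$ is less than $0.00055$. In both ranges $D\leq0.0001375+o(1)$.

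By Lemma~\ref{defect}, the average number of obtuse triangles at a point is
\begin{align*}
\frac{3\bar a(P)}{n}\geq\left(\frac32s(1-s)^2-3D-o(1)\right)n^2\geq(0.2215333-0.0004125-o(1))\,n^2.
\end{align*}
For large $n$ this exceeds $0.22112\,n^2$, a contradiction.

\medskip\noindent
(b): Take $k=\lceil N/3\rceil$. Points that are not hubs satisfy~\eqref{nohub}. For a hub $p$, Lemma~\ref{local} and $\psi_4(1/3)=-1/90$ give $\sigma(k/N)\geq-1/90$. So $\delta_k(p)\leq n^2/90+O(n)$ by~\eqref{discrete}. Lemma~\ref{defect} now yields $\bar a(P)\geq\frac49\binom n3-\frac1{90}hn^2-O(n^2)$.
\end{proof}

\end{document}
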